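\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}^2}
\newcommand{\Ev}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ze}{\mathcal{Z}}
\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\curl}{\operatorname{curl}}
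\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dy}{\,\mathrm{d}y}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\hm}{\mathrm{hom}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lpot}{L^2_{\mathrm{pot}}(\Omega)}
\newcommand{\Lsol}{L^2_{\mathrm{sol}}(\Omega)}
\newcommand{\BL}{\mathrm{BL}^1}
\newcommand{\wto}{\rightharpoonup}

\title[Stochastic homogenization by completing a square]{Stochastic homogenization of micromagnetic energies by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Davoli, D'Elia, and Ingmanns on the almost sure Gamma-limit of the micromagnetic energy of a stationary ergodic composite, with Dzyaloshinskii--Moriya interaction and stray field. The limit is the energy with averaged coefficients, corrected by two terms of opposite sign. We derive both terms from a single scalar, unconstrained statement, which is proved by completing a square. Neither two-scale convergence nor any earlier homogenization theorem is used. The argument also covers the exchange energies of maps into a compact surface.
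\end{abstract}

\maketitle

\section{Introduction}

The state of a ferromagnet filling a region $D\subset\R^3$ is described by the direction $m\colon D\to\St$ of its magnetization. Symmetric exchange favors constant states, while the Dzyaloshinskii--Moriya interaction (DMI) rewards twisting, and their competition produces helices and skyrmions. In a composite, all material parameters change from grain to grain. For a random microstructure of size $\e$, the energy is
\begin{equation}\label{eq:F}
\begin{aligned}
\F_\e(m):={}&\frac12\int_D a^\e|\nabla m|^2\dx+\int_D\kappa^\e\curl m\cdot m\dx
-\frac{\mu_0}{2}\int_D h_d[M^\e m]\cdot M^\e m\dx\\
&+\int_D\varphi^\e(x,m)\dx-\mu_0\int_D h_a\cdot M^\e m\dx\\
=:{}&\E_\e(m)+\K_\e(m)+\W_\e(m)+\A_\e(m)+\Ze_\e(m).
\end{aligned}
\end{equation}
The five terms are the exchange, DMI, magnetostatic, anisotropy, and Zeeman energies. The coefficients $a^\e,\kappa^\e$, the saturation magnetization $M^\e$, and the density $\varphi^\e$ are rescaled stationary ergodic fields, $h_d$ is the stray field, and $h_a$ is the applied field.

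Let us recall what is known about the limit $\e\to0$. For periodic media, manifold-valued problems were homogenized by Babadjian and Millot \cite{BM10}, the energy \eqref{eq:F} without DMI by Alouges and Di Fratta \cite{ADF15}, and chiral materials by Davoli and Di Fratta \cite{DDF20}; see \cite{GHS25} for nonlocal exchange. For random media, harmonic maps and the Landau--Lifshitz--Gilbert equation were treated in \cite{AdBMN21} by the stochastic two-scale convergence of \cite{ZP06}. The $\Gamma$-limit of the full energy \eqref{eq:F} was found by Davoli, D'Elia, and Ingmanns \cite{DDI24}. Their result can be summarized as follows; Theorem \ref{thm:main} is the complete statement.

\begin{thm}[\cite{DDI24}]\label{thm:intro}
Almost surely, $(\F_\e)$ is equi-coercive and $\Gamma$-converges in the weak topology of $H^1(D;\St)$ to
\begin{equation}\label{eq:short}
\F_\hm(m)=\overline{\F}(m)-\frac12\int_D\Ev\big[a|\Theta_a\nabla m-\Theta_\kappa\bchi(m)|^2\big]\dx
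+\frac{\mu_0}{2}\int_D\Ev\big[|\Theta_Mm|^2\big]\dx .
\end{equation}
Here $\overline{\F}$ is \eqref{eq:F} with $a,\kappa,M,\varphi$ replaced by their expectations, $\Theta_a,\Theta_\kappa,\Theta_M$ are homogenization correctors, and $\bchi(s)$ is the matrix with rows $e_1\times s$, $e_2\times s$, $e_3\times s$.
\end{thm}

The proof in \cite{DDI24}, the only one we know, builds on the stochastic two-scale compactness theorems in $L^2$ and $H^1$. For the exchange terms, it characterizes two-scale limits of manifold-valued maps and solves a cell problem on tangent spaces. For the stray field, it develops two-scale compactness in weighted $L^2$ and Beppo Levi spaces.

Our purpose is to show that these steps can all be omitted. The two corrections in \eqref{eq:short} answer the same question: how negative can
\[
\int\Big(\frac12\alpha^\e|\nabla v_\e|^2+\beta^\e f\cdot\nabla v_\e\Big)\dx
\]
become along scalar functions $v_\e\wto0$, for a fixed $f\in L^2$? Proposition \ref{prop:key} answers it with one identity. Taking for $v_\e$ a component of $m_\e-m$ gives the first correction. Taking the oscillating part of the magnetostatic potential gives the second, whose sign is opposite because the magnetostatic energy is the negative of a minimum. The constraint $|m|=1$ is restored at the end by a projection, which asymptotically does not increase the energy.

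What we contribute is this reduction; its ingredients are classical. Integrating by parts against the flux of a corrector is the oscillating test function method of Murat and Tartar \cite{MT97}, and the random correctors are those of Kozlov \cite{K79} and Papanicolaou and Varadhan \cite{PV81}, see \cite[Chapter 7]{JKO94}. The variational principle for the stray field goes back to Brown \cite{B62}, see also \cite{DMRS20}. A square is also expanded for the lower bound in \cite{DDI24}, there under a two-scale limit, and our recovery sequences have the same form as in that paper. The use of a nonexpansive projection to remove the constraint appears, for convex targets, in \cite[Section 4.1.2]{ADF15}.

Section \ref{sec:setting} contains the hypotheses and the statements. The scalar problem is solved in Section \ref{sec:scalar}. It is applied to the exchange and DMI energies in Section \ref{sec:exchange}, and to the stray field in Section \ref{sec:proof}, where the proof is concluded.

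\section{Setting and main results}\label{sec:setting}

\noindent\textbf{Notation.}
We write $(\nabla u)_{ik}=\partial_iu^{(k)}$, so that the columns of $\nabla u$ are the gradients of the components $u^{(k)}$ of $u$. The Frobenius product is $X:Y$, and $\|\cdot\|$ is the $L^2$ norm on the spatial domain at hand. The parameter $\e$ runs through an arbitrary sequence tending to $0$. Since $\curl m=\sum_ie_i\times\partial_im$, we have
\begin{equation}\label{eq:curl}
\curl m\cdot m=-\nabla m:\bchi(m),\qquad \bchi(s):=(e_1\times s,\,e_2\times s,\,e_3\times s)^\intercal .
\end{equation}

\subsection{The random medium and the correctors}
Let $\Omega$ be a compact metric space with a completed Borel probability measure $\Pb$ and expectation $\Ev$. Let $(T_x)_{x\in\R^3}$ be a jointly continuous, measure-preserving, ergodic action of $\R^3$ on $\Omega$. For a random variable $b$ and a given $\omega\in\Omega$ we put
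\[
b^\e(x):=b(T_{x/\e}\omega),\qquad\text{and likewise}\qquad\varphi^\e(x,s):=\varphi(T_{x/\e}\omega,s).
\]
Changing $b$ on a null set changes $b^\e$, for almost every $\omega$, only on a Lebesgue null set. We assume that:
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $a,\kappa,M\colon\Omega\to\R$ are bounded and measurable, with $a\geq c_{\rm ex}>0$ and $M\ge0$;
\item\label{P2} $\varphi\colon\Omega\times\St\to[0,\infty)$ is bounded and measurable in $\omega$, and $L$-Lipschitz in $s$;
\item\label{P3} $D\subset\R^3$ is a bounded Lipschitz domain, $h_a\in L^2(D;\R^3)$, and $\mu_0>0$.
\end{enumerate}

The space $C^1(\Omega)$ consists of the continuous $\phi$ for which $\nabla_\omega\phi(\omega):=\nabla_x\phi(T_x\omega)|_{x=0}$ exists everywhere and is continuous. For such $\phi$, both $\phi$ and $\nabla_\omega\phi$ are bounded, and $\nabla(\e\phi^\e)=(\nabla_\omega\phi)^\e$. Let $\Lpot$ be the closure of $\nabla_\omega C^1(\Omega)$ in $L^2(\Omega;\R^3)$, and $\Lsol$ its orthogonal complement. Constant vectors belong to $\Lsol$, as one sees by differentiating the constant function $x\mapsto\Ev[\phi\circ T_x]$.

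Let $\alpha\colon\Omega\to\R$ and $\beta\colon\Omega\to\R^{3\times N}$ be bounded and measurable, with $\inf\alpha>0$. The \emph{corrector} of $(\alpha,\beta)$ is the unique $\Theta\in L^2(\Omega;\R^{3\times N})$ such that
\begin{equation}\label{eq:corr}
\Theta e_j\in\Lpot\quad\text{and}\quad(\alpha\Theta+\beta)e_j\in\Lsol\qquad\text{for }j=1,\dots,N.
\end{equation}
Indeed, \eqref{eq:corr} says that $\Theta e_j$ is the orthogonal projection of $-\alpha^{-1}\beta e_j$ onto $\Lpot$ for the scalar product $\Ev[\alpha\,\xi\cdot\eta]$. We denote by $\Theta_a$, $\Theta_\kappa$, $\Theta_M$ the correctors of $(a,a\Id)$, $(a,\kappa\Id)$, $(1,M\Id)$. These are the fields also written $\nabla\Phi_a,\nabla\Phi_\kappa,\nabla\Phi_M$ in \cite{DDI24}.

Finally, let $\BL$ be the Beppo Levi space of functions $u$ on $\R^3$ with $(1+|x|^2)^{-1/2}u\in L^2$ and $\nabla u\in L^2$. By Hardy's inequality it is a Hilbert space with norm $\|\nabla u\|$, and by Rellich's theorem it embeds compactly in $L^2_\loc(\R^3)$. For $F\in L^2(\R^3;\R^3)$, the stray field is $h_d[F]=\nabla u$, where $u\in\BL$ is the weak solution of $\Delta u=-\operatorname{div}F$. Equivalently,
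\begin{equation}\label{eq:hd}
-h_d\text{ is the orthogonal projection of }L^2(\R^3;\R^3)\text{ onto }\nabla\BL .
\end{equation}
In the argument of $h_d$, fields on $D$ are extended by zero.

\subsection{The results}
The following is the main theorem of \cite{DDI24}.

\begin{thm}\label{thm:main}
Assume \ref{P1}--\ref{P3}. For almost every $\omega$, the family $(\F_\e)$ is equi-coercive and $\Gamma$-converges, in the weak topology of $H^1(D;\St)$, to $\F_\hm=\E_\eff+\K_\eff+\W_\eff+\A_\eff+\Ze_\eff$, where
\begin{align*}
\E_\eff(m)&=\frac12\int_D\nabla m:\Ev[a\Id-\Theta_a^\intercal a\Theta_a]\nabla m\dx,\\
\K_\eff(m)&=-\int_D\nabla m:\Ev[\kappa\Id-\Theta_a^\intercal a\Theta_\kappa]\bchi(m)\dx,\\
\W_\eff(m)&=-\frac{\mu_0}{2}\int_Dh_d\big[\Ev[M]m\big]\cdot\Ev[M]m\dx,\\
\A_\eff(m)&=\int_D\Big(\Ev[\varphi](m)-\frac12\bchi(m):\Ev[\Theta_\kappa^\intercal a\Theta_\kappa]\bchi(m)
+\frac{\mu_0}{2}m\cdot\Ev[\Theta_M^\intercal\Theta_M]m\Big)\dx,\\
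\Ze_\eff(m)&=-\mu_0\int_Dh_a\cdot\Ev[M]m\dx .
\end{align*}
\end{thm}

Expanding the squares in \eqref{eq:short} gives exactly this functional.

\begin{remark}[Conventions]
The sign in \eqref{eq:curl} and the normalization of $h_d$ are those of Sections 4 and 5 of \cite{DDI24}, to which the limit formulas correspond. The introduction of the arXiv version of that paper displays them differently.
\end{remark}

As in \cite{DDI24}, we treat the exchange terms for a more general target, which takes no extra work. Let $\M\subset\R^3$ be a compact $C^2$ surface without boundary, and let $\pi(s)$ be the orthogonal projection onto its tangent plane at $s$.

\begin{thm}[Exchange and DMI]\label{thm:G}
For almost every $\omega$, the functionals $\G_\e:=\E_\e+\K_\e$ $\Gamma$-converge, in the weak topology of $H^1(D;\M)$, to
\[
\G_\hm(m):=\E_\eff(m)+\K_\eff(m)-\frac12\int_D\bchi(m):\Ev[\Theta_\kappa^\intercal a\Theta_\kappa]\bchi(m)\pi(m)\dx .
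\]
\end{thm}

The other three terms converge continuously.

\begin{prop}[Stray field]\label{prop:W}
For almost every $\omega$, if $m_\e\to m$ in $L^2(D;\St)$, then
\[
\W_\e(m_\e)\to\W_\eff(m)+\frac{\mu_0}{2}\int_D\Ev\big[|\Theta_Mm|^2\big]\dx .
\]
\end{prop}

\begin{prop}[Anisotropy and applied field]\label{prop:AZ}
For almost every $\omega$, if $m_\e\to m$ in $L^2(D;\St)$, then $\A_\e(m_\e)\to\int_D\Ev[\varphi](m)\dx$ and $\Ze_\e(m_\e)\to\Ze_\eff(m)$.
\end{prop}

For functionals on a separable Hilbert space that are bounded below by a common function tending to $+\infty$ at infinity, $\Gamma$-convergence in the weak topology is equivalent to the usual liminf and limsup inequalities along sequences \cite[Proposition 8.10]{DM93}. Our functionals, set equal to $+\infty$ off the constraint, satisfy such a bound, see \eqref{eq:coerG} and \eqref{eq:coerF}. We therefore work with sequences.

\section{Ergodic averages and the energy of fluctuations}\label{sec:scalar}

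\subsection{Realizations of random fields}
The only probabilistic theorem we use is Birkhoff's, in the following form.

\begin{thm}[Ergodic theorem, {\cite[Theorem 7.2]{JKO94}}]\label{thm:erg}
Let $b\in L^p(\Omega)$, $1\le p\le\infty$. For almost every $\omega$ we have $b^\e\wto\Ev[b]$ as $\e\to0$, weakly in $L^p$ of every ball (weakly$^*$ if $p=\infty$).
\end{thm}

We also need a standard property of $\Lsol$, whose proof we include.

\begin{lemma}\label{lem:div}
If $q\in\Lsol$, then for almost every $\omega$ and all $\e>0$ we have $q^\e\in L^2_\loc(\R^3;\R^3)$ and $\operatorname{div}q^\e=0$.
\end{lemma}

\begin{proof}
By scaling we may take $\e=1$, and local square integrability follows from Fubini's theorem. For $\zeta\in C_c^\infty(\R^3)$ and $b\in C(\Omega)$ put $\phi(\omega):=\int\zeta(y)\,b(T_{-y}\omega)\dy$. Then $\phi(T_x\omega)=\int\zeta(x+y)\,b(T_{-y}\omega)\dy$, so $\phi\in C^1(\Omega)$, and the invariance of $\Pb$ gives
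\[
0=\Ev[q\cdot\nabla_\omega\phi]=\int\nabla\zeta(y)\cdot\Ev\big[q\;b\circ T_{-y}\big]\dy
=\Ev\Big[b\int\nabla\zeta(y)\cdot(q\circ T_y)\dy\Big].
\]
Since $C(\Omega)$ is dense in $L^2(\Omega)$, the last inner integral vanishes almost surely. Now let $\zeta$ range over a countable set which is $C^1$-dense in the test functions of each ball.
\end{proof}

\subsection{The scalar problem}
Let $U\subset\R^3$ be open. We call a sequence $(v_\e)\subset H^1_\loc(U)$ a \emph{fluctuation} on $U$ if $(\nabla v_\e)$ is bounded in $L^2(U;\R^3)$ and $v_\e\to0$ in $L^2_\loc(U)$.

\begin{prop}[Optimal energy of a fluctuation]\label{prop:key}
Let $\Theta$ be the corrector of a pair $(\alpha,\beta)$ as in \eqref{eq:corr}. For almost every $\omega$, the following holds for all open $U\subset\R^3$ and all $f\in L^2(U;\R^N)$. Set
\[
I_\e(v;f):=\int_U\Big(\frac12\alpha^\e|\nabla v|^2+\beta^\e f\cdot\nabla v\Big)\dx,
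\qquad R(f):=\frac12\int_U\Ev\big[\alpha|\Theta f|^2\big]\dx .
\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every fluctuation satisfies $\liminf_{\e\to0}I_\e(v_\e;f)\ge-R(f)$.
\item There is a fluctuation $(v_\e)\subset C^1_c(U)$ with $\|v_\e\|_{L^\infty}\to0$ and $I_\e(v_\e;f)\to-R(f)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $q:=\alpha\Theta+\beta$, and choose $\phi_n\in C^1(\Omega;\R^N)$ with $\nabla_\omega\phi_n\to\Theta$ in $L^2(\Omega)$. Fix $\omega$ such that Lemma \ref{lem:div} holds for the columns of $q$, and Theorem \ref{thm:erg} holds for $q$ with $p=2$ and for $\Theta^\intercal\alpha\Theta$ and all $|\nabla_\omega\phi_n-\Theta|^2$ with $p=1$. These are countably many conditions, independent of $U$ and $f$. Note that $R(f)=\frac12\int_Uf\cdot\Ev[\Theta^\intercal\alpha\Theta]f\dx$ is continuous on $L^2$.

\underline{Step 1: The square.}
Let $(v_\e)$ be a fluctuation and $h\in C_c^\infty(U;\R^N)$. Then
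\begin{align*}
I_\e(v_\e;f)={}&\frac12\int_U\alpha^\e|\nabla v_\e-\Theta^\e h|^2\dx-\frac12\int_U\alpha^\e|\Theta^\e h|^2\dx\\
&+\int_Uq^\e h\cdot\nabla v_\e\dx+\int_U\beta^\e(f-h)\cdot\nabla v_\e\dx .
\end{align*}
The second term tends to $-R(h)$ by the ergodic theorem. The columns of $q^\e$ are divergence-free, so the third term equals $-\int_Uv_\e\,q^\e:\nabla h\dx$. This tends to $0$, because on the support of $h$ the fields $q^\e$ are bounded in $L^2$ and $v_\e\to0$ in $L^2$. Hence
\begin{equation}\label{eq:square}
\limsup_{\e\to0}\Big|I_\e(v_\e;f)+R(h)-\frac12\int_U\alpha^\e|\nabla v_\e-\Theta^\e h|^2\dx\Big|
\le\|\beta\|_{L^\infty}\|f-h\|\limsup_{\e\to0}\|\nabla v_\e\| .
\end{equation}
Dropping the square and letting $h\to f$ in $L^2$ proves (i).

\underline{Step 2: Making the square small.}
Take $h_n\in C_c^\infty(U;\R^N)$ with $h_n\to f$ in $L^2$, and set $v_\e^n:=\e\,\phi_n^\e\cdot h_n$. For fixed $n$, we have $v_\e^n=O(\e)$ and $\nabla v_\e^n=(\nabla_\omega\phi_n)^\e h_n+O(\e)$, uniformly and with fixed compact support. So $(v^n_\e)_\e$ is a fluctuation, and by the ergodic theorem
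\[
\limsup_{\e\to0}\|\nabla v_\e^n-\Theta^\e h_n\|^2\le\Ev\big[|\nabla_\omega\phi_n-\Theta|^2\big]\,\|h_n\|^2\xrightarrow{\,n\to\infty\,}0 .
\]
Since $\limsup_\e\|\Theta^\e h_n\|^2\le2R(h_n)/\inf\alpha$, it follows that $\limsup_\e\|\nabla v_\e^n\|$ is bounded in $n$. Thus \eqref{eq:square} with $h=h_n$ gives
\[
\lim_{n\to\infty}\limsup_{\e\to0}|I_\e(v_\e^n;f)+R(f)|=0 .
\]
Choose $\e_n\downarrow0$ such that, for $\e\le\e_n$, each of $\|v_\e^n\|_{L^\infty}$, $\|\nabla v_\e^n\|$, and $|I_\e(v_\e^n;f)+R(f)|$ exceeds its upper limit in $\e$ by at most $1/n$. Then $v_\e:=v_\e^n$ for $\e_{n+1}<\e\le\e_n$ satisfies (ii).
\end{proof}

\section{The limit of the exchange and DMI energies}\label{sec:exchange}

Here we prove Theorem \ref{thm:G}. We use Proposition \ref{prop:key} with $U=D$, $N=6$, and
\[
\alpha=a,\qquad\beta=(a\Id\,|\,\kappa\Id),\qquad\Theta=(\Theta_a\,|\,\Theta_\kappa),
\]
and we fix $\omega$ for which Theorem \ref{thm:erg} also holds for $a$ and $\kappa$. By \eqref{eq:curl}, Young's inequality, and the boundedness of $\M$, there is $C$ independent of $\e$ such that
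\begin{equation}\label{eq:coerG}
\G_\e(m)\ge\frac{c_{\rm ex}}{4}\|\nabla m\|^2-C\qquad\text{for all }m\in H^1(D;\M).
\end{equation}

\subsection{Reduction to three scalar problems}
Let $\gamma(s):=-\bchi(s)\pi(s)$, a continuous function on $\M$. For $m\in H^1(D;\M)$ the rows of $\nabla m$ are tangent to $\M$. Therefore $\nabla m=\nabla m\,\pi(m)$, and $\curl m\cdot m=\gamma(m):\nabla m$.

Fix $m\in H^1(D;\M)$, put $g:=\gamma(m)$, and define for unconstrained maps $u\in H^1(D;\R^3)$
\[
J_\e(u):=\int_D\Big(\frac12a^\e|\nabla u|^2+\kappa^\e g:\nabla u\Big)\dx .
\]
If $m_\e\wto m$ in $H^1(D;\M)$, then $\gamma(m_\e)\to g$ in $L^2$ by Rellich's theorem and dominated convergence, and so
\begin{equation}\label{eq:freeze}
\G_\e(m_\e)=J_\e(m_\e)+o(1).
\end{equation}
Expanding $J_\e$ around $m$, column by column, gives
\begin{equation}\label{eq:split}
J_\e(m+v)=J_\e(m)+\sum_{k=1}^3I_\e(v^{(k)};f_k),\qquad f_k:=(\nabla m^{(k)},ge_k)\in L^2(D;\R^6).
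\end{equation}
The ergodic theorem for $a$ and $\kappa$ yields
\begin{equation}\label{eq:Ghom}
\lim_{\e\to0}J_\e(m)-\sum_{k=1}^3R(f_k)
=\int_D\Ev\Big[\frac a2|\nabla m|^2+\kappa\,g:\nabla m-\frac a2|\Theta_a\nabla m+\Theta_\kappa g|^2\Big]\dx=\G_\hm(m).
\end{equation}
For the last equality, expand the square and use $\nabla m\,\pi(m)=\nabla m$ and $\pi^2=\pi=\pi^\intercal$.

\subsection{The liminf inequality}
Let $m_\e\wto m$ in $H^1(D;\M)$. The components of $m_\e-m$ are fluctuations. By \eqref{eq:freeze}--\eqref{eq:Ghom} and Proposition \ref{prop:key}(i),
\[
\liminf_{\e\to0}\G_\e(m_\e)\ge\G_\hm(m).
\]

\subsection{The limsup inequality}
Apply Proposition \ref{prop:key}(ii) to $f_1,f_2,f_3$. By \eqref{eq:split} and \eqref{eq:Ghom}, we obtain maps $u_\e=m+v_\e$, bounded in $H^1(D;\R^3)$, with $\|u_\e-m\|_{L^\infty}\to0$ and $J_\e(u_\e)\to\G_\hm(m)$.

Let $\Pi$ be the nearest point projection onto $\M$; for the sphere, $\Pi(u)=u/|u|$. It is of class $C^1$ near $\M$ \cite{F84}. Moreover $\nabla\Pi=\pi$ on $\M$, because $\Pi$ is the identity on $\M$ and is constant along short normal segments. For small $\e$ set $m_\e:=\Pi(u_\e)$. Then $m_\e\wto m$ in $H^1(D;\M)$, and since $\nabla\Pi(u_\e)\to\pi(m)$ uniformly,
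\[
\|\nabla m_\e-\nabla u_\e\,\pi(m)\|\to0 .
\]
Every $X\in\R^{3\times3}$ satisfies $|X\pi(m)|\le|X|$ and $g:X\pi(m)=g:X$. Hence $J_\e(m_\e)\le J_\e(u_\e)+o(1)$, and \eqref{eq:freeze} gives
\[
\limsup_{\e\to0}\G_\e(m_\e)\le\G_\hm(m).
\]
This proves Theorem \ref{thm:G}.\qed

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The stray field}

\begin{proof}[Proof of Proposition \ref{prop:W}]
We now use Proposition \ref{prop:key} with $U=\R^3$, $N=3$, and
\[
\alpha=1,\qquad\beta=(M-\Ev[M])\Id,\qquad\Theta=\Theta_M .
\]
This is the corrector of $(\alpha,\beta)$ because constants lie in $\Lsol$. Fix $\omega$ for which Theorem \ref{thm:erg} also holds for $M$, and extend $m$ by zero. By \eqref{eq:hd} and the boundedness of $M$,
\[
\W_\e(m_\e)=\frac{\mu_0}{2}\|h_d[M^\e m_\e]\|^2=\frac{\mu_0}{2}\|h_d[M^\e m]\|^2+o(1).
\]
Write $M^\e m=\Ev[M]m+\beta^\e m$ and $h_d[\beta^\e m]=\nabla w_\e$ with $w_\e\in\BL$. The ergodic theorem gives $\beta^\e m\wto0$ in $L^2$, so $w_\e\wto0$ in $\BL$. Hence $(w_\e)$ is a fluctuation, and
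\[
\W_\e(m_\e)=\frac{\mu_0}{2}\big\|h_d\big[\Ev[M]m\big]+\nabla w_\e\big\|^2+o(1)
=\W_\eff(m)+\frac{\mu_0}{2}\|\nabla w_\e\|^2+o(1).
\]
By \eqref{eq:hd} again, $w_\e$ minimizes $I_\e(\,\cdot\,;m)$ on $\BL$, with minimum $-\frac12\|\nabla w_\e\|^2$. Part (i) of Proposition \ref{prop:key} bounds the lower limit of these minima from below by $-R(m)$. Part (ii) provides competitors in $C_c^1(\R^3)\subset\BL$, and so bounds their upper limit from above by $-R(m)$. Therefore
\[
\|\nabla w_\e\|^2\to2R(m)=\int_D\Ev\big[|\Theta_Mm|^2\big]\dx .\qedhere
\]
\end{proof}

\subsection{The anisotropy and Zeeman energies}

\begin{proof}[Proof of Proposition \ref{prop:AZ}]
Let $S\subset\St$ be countable and dense. Fix $\omega$ such that Theorem \ref{thm:erg} holds for $M$ and for all $\varphi(\cdot,s)$ with $s\in S$. Then $\A_\e(m)\to\int_D\Ev[\varphi](m)\dx$ whenever $m$ takes finitely many values, all in $S$. Such maps are dense in $L^1(D;\St)$, and both $\A_\e$ and the limit functional are $L$-Lipschitz for the $L^1$ distance. This gives the first claim. The second holds because $M^\e\wto\Ev[M]$ weakly$^*$ in $L^\infty(D)$ and $h_a\cdot m_\e\to h_a\cdot m$ in $L^1(D)$.
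\end{proof}

\subsection{Equi-coerciveness and conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\W_\e\ge0$, $\A_\e\ge0$, and $|\Ze_\e|\le\mu_0\|M\|_{L^\infty}\|h_a\|_{L^1}$. Together with \eqref{eq:coerG}, this gives
\begin{equation}\label{eq:coerF}
\F_\e(m)\ge\frac{c_{\rm ex}}{4}\|\nabla m\|^2-C\qquad\text{for all }m\in H^1(D;\St).
\end{equation}
For each $t\in\R$, all the sets $\{\F_\e\le t\}$ thus lie in the intersection of $H^1(D;\St)$ with one closed ball of $H^1(D;\R^3)$. This intersection is weakly compact by Rellich's theorem, which proves equi-coerciveness.

Take $\M=\St$ in Theorem \ref{thm:G}. Then $\bchi(s)\pi(s)=\bchi(s)$, since $e_i\times s$ is orthogonal to $s$. Weak convergence in $H^1$ implies strong convergence in $L^2$, so Propositions \ref{prop:W} and \ref{prop:AZ} give the limit of $(\W_\e+\A_\e+\Ze_\e)(m_\e)$ along every sequence $m_\e\wto m$. Adding this limit to the liminf and limsup inequalities for $\G_\e$ gives the same two inequalities for $\F_\e$, with limit $\F_\hm(m)$.
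\end{proof}

\begin{remark}[Variants]
The same proof gives slightly more.
\begin{enumerate}[label=(\alph*)]
\item The recovery sequence converges uniformly, and each of its terms equals $m$ near $\partial D$. Dirichlet conditions may therefore be imposed.
\item The topology of $\Omega$ is not needed. For a jointly measurable ergodic action on any probability space, replace $C(\Omega)$ by the bounded measurable functions, and $C^1(\Omega)$ by those among them with $C^1$ realizations and bounded $\nabla_\omega\phi$.
\item One may take for $a$ a bounded, symmetric, uniformly elliptic matrix field, and for $\kappa$ a bounded matrix field, with DMI density $-\nabla m:\kappa^\e\bchi(m)$. It suffices to read $\alpha|\xi|^2$ as $|\alpha^{1/2}\xi|^2$, since the coefficients multiply $\nabla m$ from the left and $\pi$ from the right.
\end{enumerate}
\end{remark}

\end{document}
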